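\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[A short proof of the Banach-Saks property]{A short proof of the
Banach-Saks property of uniformly convex metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kell proved that in a complete uniformly $p$-convex metric space,
$1<p<\infty$, every weakly convergent sequence has a subsequence whose
$p$-barycenters converge strongly to the weak limit. A short,
self-contained proof is given. The subsequence is chosen by one rule:
take the next term which is at least as close to the limit as to the
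current barycenter. The rule works for every bounded sequence, with
the asymptotic center in place of the weak limit, so that no weak
compactness theorem is needed.
\end{abstract}

\maketitle

Banach and Saks \cite{BS} showed that a bounded sequence in $L^{p}$,
$1<p<\infty$, has a subsequence with norm convergent arithmetic means,
and Kakutani \cite{Kakutani} extended this to uniformly convex Banach
spaces. In a metric space barycenters take the place of the means. For
$CAT(0)$-spaces the result was stated by Jost \cite[Theorem 2.2]{Jost},
whose proof is questioned in \cite[Problem 2.12]{BacakSurvey}. Yokota
\cite[Theorem C]{Yokota} proved it, more generally for $CAT(1)$-spaces
of small radius, see also \cite[Theorem 3.1.5]{BacakBook}. Kell
\cite[Section ``Banach-Saks'']{Kell} carried Yokota's method over to
uniformly $p$-convex spaces with $1<p<\infty$. It is Kell's theorem
that is proved here.

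The proof of Yokota and Kell, which is the only one we know of in this
generality, merges blocks of $2^{N}$ points in pairs. It shows with the
Opial property that the variances of the blocks increase to the largest
possible value, extracts one subsequence serving all scales, and then
passes from blocks to initial segments. For bounded sequences it also
needs the existence of weakly convergent subsequences. We use none of
these steps. The terms are chosen one at a time, and convergence follows
from one identity which records the effect of adding a point.

The ingredients have well-known ancestors. Choosing each term with regard
to the current mean is the classical strategy in the linear case
\cite{BS}. As far as we recall, Jost's argument, which we have not
re-examined, also follows this pattern. Our rule resembles Blackwell's
approachability strategy \cite{Blackwell} and the farthest point
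iteration for circumcenters of B\u{a}doiu and Clarkson \cite{BC}, see
\cite{GL} for geodesic spaces. The estimate in Step 2 of the proof is
the ``follow the leader'' estimate of online learning, see \cite{KV}
and \cite[Section 3.2]{CBL}. The contribution of this note is to combine
that estimate with the defining property of the asymptotic center.

The first two sections contain the definitions and two standard lemmas,
with proofs. The theorem is proved in the third section, and an appendix
records how much convexity was used.

\section*{Uniform convexity of the metric}

Throughout, $p\in(1,\infty)$ and $(X,d)$ is a complete metric space in
which any two points $y,y'$ have a midpoint, i.e. a point $m=m(y,y')$
at distance $\frac{1}{2}d(y,y')$ from both.

\begin{defn}[uniform $p$-convexity, \cite{Kell}]
The space $X$ is uniformly $p$-convex if to each $\epsilon>0$ there
corresponds a $\rho(\epsilon)\in(0,1)$ with the following property. For
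$y,y',z\in X$ and
$M=\left(\frac{1}{2}d(y,z)^{p}+\frac{1}{2}d(y',z)^{p}\right)^{1/p}$,
\[
d(y,y')>\epsilon M\quad\Longrightarrow\quad
d(m(y,y'),z)\le(1-\rho(\epsilon))M.
\]
\end{defn}

From now on $X$ is uniformly $p$-convex. Fix $o\in X$ and $R>0$, and let
$B_{R}$ and $B_{2R}$ be the closed balls of radius $R$ and $2R$ around
$o$.

\begin{lem}\label{lem:midpoint}
For each $\epsilon>0$ there is an $\eta(\epsilon)>0$ such that
\begin{equation}\label{eq:midpoint}
d(m(y,y'),z)^{p}\le\tfrac{1}{2}d(y,z)^{p}+\tfrac{1}{2}d(y',z)^{p}
-\eta(\epsilon)
\end{equation}
for all $z\in B_{R}$ and all $y,y'\in B_{2R}$ with $d(y,y')\ge\epsilon$.
\end{lem}

\begin{proof}
With $M$ as above,
$\frac{\epsilon}{2}\le\frac{1}{2}(d(y,z)+d(y',z))\le M\le3R$. Hence
$d(y,y')>\frac{\epsilon}{4R}M$, and for $\rho=\rho(\frac{\epsilon}{4R})$
we get
\[
d(m(y,y'),z)^{p}\le(1-\rho)^{p}M^{p}\le(1-\rho)M^{p}
\le M^{p}-\rho\cdot(\epsilon/2)^{p}.\qedhere
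\]
\end{proof}

\section*{Barycenters and asymptotic centers}

Both kinds of centers are obtained by the usual argument with minimizing
sequences, compare \cite{Sturm}. A growth estimate like
\eqref{eq:growth} is also the starting point in \cite{Kell}.

\begin{lem}\label{lem:min}
Let $(z_{n})$ be a sequence in $B_{R}$ and let $F:X\to[0,\infty)$ be one
of the functions
\[
F(y)=\frac{1}{N}\sum_{n=1}^{N}d(y,z_{n})^{p}\qquad\text{or}\qquad
F(y)=\limsup_{n\to\infty}d(y,z_{n})^{p}.
\]
Then $F$ has exactly one minimizer $b$. It lies in $B_{2R}$, and
\begin{equation}\label{eq:growth}
F(y)-F(b)\ge2\eta(\epsilon)\qquad
\text{for all }y\in B_{2R}\text{ with }d(y,b)\ge\epsilon.
\end{equation}
\end{lem}

\begin{proof}
For $y\notin B_{2R}$ we have $F(y)\ge(d(y,o)-R)^{p}>R^{p}\ge F(o)$. So
$B_{2R}$ contains a minimizing sequence and every minimizer. Putting
$z=z_{n}$ in \eqref{eq:midpoint} and taking the average, respectively
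the upper limit, gives
\[
\inf_{X}F\le F(m(y,y'))\le\tfrac{1}{2}F(y)+\tfrac{1}{2}F(y')
-\eta(\epsilon)
\]
for $y,y'\in B_{2R}$ with $d(y,y')\ge\epsilon$. Thus a minimizing
sequence in $B_{2R}$ is Cauchy. Since $F^{1/p}$ is $1$-Lipschitz, its
limit $b$ is a minimizer. The choice $y'=b$ gives \eqref{eq:growth},
and hence uniqueness.
\end{proof}

\begin{defn}[barycenter, asymptotic center, weak convergence]
The minimizer of the first function is the $p$-barycenter
$b_{p}(\frac{1}{N}\sum_{n=1}^{N}\delta_{z_{n}})$. The minimizer of the
second is the asymptotic center of $(z_{n})$. A bounded sequence
$(x_{n})$ converges weakly sequentially to $x$, written
$x_{n}\overset{w}{\to}x$, if it and all of its subsequences have
asymptotic center $x$.
\end{defn}

\section*{The Banach-Saks property}

\begin{defn}[$p$-Banach-Saks]
The space $X$ has the $p$-Banach-Saks property if every bounded sequence
has a subsequence $(z_{n})$ for which the points
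$b_{p}(\frac{1}{N}\sum_{n=1}^{N}\delta_{z_{n}})$ converge in the metric
as $N\to\infty$.
\end{defn}

\begin{thm}\label{thm:BS}
Let $1<p<\infty$, let $X$ be a complete uniformly $p$-convex metric
space, and let $(x_{n})$ be a bounded sequence with asymptotic center
$x$. Then $(x_{n})$ has a subsequence $(z_{n})$ such that
\[
b_{N}:=b_{p}\Big(\frac{1}{N}\sum_{n=1}^{N}\delta_{z_{n}}\Big)\to x.
\]
In particular, this holds if $x_{n}\overset{w}{\to}x$, and $X$ has the
$p$-Banach-Saks property.
\end{thm}

\begin{proof}
Choose $R$ such that $(x_{n})$ lies in $B_{R}$. By Lemma \ref{lem:min},
the point $x$ and all barycenters below lie in $B_{2R}$.

\medskip
Step 1: the subsequence. For every $y\in X$ there are infinitely many
$n$ with $d(x,x_{n})\le d(y,x_{n})$. Indeed, otherwise
$d(y,x_{n})<d(x,x_{n})$ for all large $n$, and $y$ would be a second
asymptotic center. So we can set $z_{1}=x_{1}$ and, given
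$z_{1},\ldots,z_{N}$, let $z_{N+1}$ be the first later term of $(x_{n})$
with
\begin{equation}\label{eq:rule}
d(x,z_{N+1})\le d(b_{N},z_{N+1}).
\end{equation}

\medskip
Step 2: convergence. Define
\[
E_{N}(y)=\sum_{n=1}^{N}\big(d(y,z_{n})^{p}-d(b_{N},z_{n})^{p}\big)\ge0.
\]
By \eqref{eq:growth}, $E_{N}(y)\ge2N\eta(\epsilon)$ if $y\in B_{2R}$ and
$d(y,b_{N})\ge\epsilon$. As $\eta$ does not depend on $N$, every sequence
$(y_{N})$ in $B_{2R}$ satisfies
\begin{equation}\label{eq:close}
E_{N}(y_{N})/N\to0\quad\Longrightarrow\quad d(y_{N},b_{N})\to0.
\end{equation}
Writing out the sums shows that for all $y\in X$
\begin{equation}\label{eq:identity}
E_{N+1}(y)+E_{N}(b_{N+1})
=E_{N}(y)+d(y,z_{N+1})^{p}-d(b_{N+1},z_{N+1})^{p}.
\end{equation}
Let $g_{N}=d(b_{N},z_{N+1})^{p}-d(b_{N+1},z_{N+1})^{p}$. We apply
\eqref{eq:identity} first with $y=b_{N}$, and then with $y=x$ together
with \eqref{eq:rule}. Both terms on its left are non-negative, so
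\[
E_{N}(b_{N+1})\le g_{N}\qquad\text{and}\qquad
E_{N+1}(x)\le E_{N}(x)+g_{N}.
\]
Since $g_{N}\le(3R)^{p}$, the first inequality and \eqref{eq:close} give
$d(b_{N+1},b_{N})\to0$. Therefore
\[
0\le g_{N}\le p(3R)^{p-1}d(b_{N+1},b_{N})\to0.
\]
The second inequality now yields
\[
\frac{E_{N}(x)}{N}\le\frac{E_{1}(x)+g_{1}+\cdots+g_{N-1}}{N}\to0,
\]
and \eqref{eq:close} with $y_{N}=x$ gives $b_{N}\to x$.
\end{proof}

\begin{rem*}
(1) The last sentence of the theorem is the statement in \cite{Kell}.
The first assertion also applies to sequences such as $x_{n}=(-1)^{n}$
in $\mathbb{R}$, whose asymptotic center is not the weak limit of any
subsequence.

(2) The range $1<p<\infty$ is the one treated in \cite{Kell}, and the
statement does not carry over as it stands to the endpoints. For $p=1$
the barycenter of two distinct points is not unique. For $p=\infty$
barycenters are circumcenters, and along any subsequence $(z_{n})$ of
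$x_{n}=1/n$ in $\mathbb{R}$ they tend to $z_{1}/2\ne0$.
\end{rem*}

\begin{example*}[a rate in $CAT(0)$-spaces]
Let $X$ be a complete $CAT(0)$-space and $p=2$. The variance inequality
\cite[Proposition 4.4]{Sturm} says that $E_{N}(y)\ge Nd(y,b_{N})^{2}$
for all $y\in X$. Put $t=d(b_{N},b_{N+1})$ and $s=d(b_{N+1},z_{N+1})$.
By \eqref{eq:rule} and the Cauchy-Schwarz inequality,
\[
d(x,z_{N+1})^{2}\le(t+s)^{2}\le\frac{N+1}{N}(Nt^{2}+s^{2}).
\]
With $r=\sup_{n}d(x,x_{n})$, the identity \eqref{eq:identity} gives
\[
E_{N+1}(x)-E_{N}(x)\le d(x,z_{N+1})^{2}-(Nt^{2}+s^{2})
\le\frac{r^{2}}{N+1}.
\]
Since $E_{1}(x)\le r^{2}$, we obtain
$d(x,b_{N})^{2}\le r^{2}(1+\log N)/N$.
\end{example*}

\appendix

\section*{Other convexities}

Uniform $p$-convexity entered only through \eqref{eq:midpoint}. Hence
Theorem \ref{thm:BS} holds in every complete space with midpoints which
satisfies the conclusion of Lemma \ref{lem:midpoint} for all $R$. For
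$p=2$ a class of such spaces, in which the modulus of convexity may
depend on the scale, is given in \cite[Proposition 2.2]{LNZ}. We make no
claim about the part of Yokota's theorem in which the squared distance
fails to be convex.

The power $t^{p}$ may also be replaced by any continuous strictly
increasing function $L:[0,\infty)\to[0,\infty)$, provided that the
conclusion of Lemma \ref{lem:midpoint} holds for all $R$ with
$L\circ d$ in place of $d^{p}$. The points $b_{N}$ are then the
minimizers of $\sum_{n\le N}L(d(\cdot,z_{n}))$. The only change in the
proofs is that the continuity of $F$ and the convergence $g_{N}\to0$
follow from the uniform continuity of $L$ on bounded intervals.

\end{document}
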